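\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{{\bf P}^2}
\newcommand{\OO}{{\cal O}}
\newcommand{\II}{{\cal I}}
\DeclareMathOperator{\cok}{cok}

\begin{document}
\title{Rational curves and the resolution of fat point ideals:\\ nine points versus ten.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gimigliano, Harbourne and Id\`a conjectured that, for a fat point scheme supported at $n$ general points of $\PP$, every failure of maximal rank for multiplication by linear forms is caused by rational curves. We prove that this is so for $n\le 9$ and that it is false for every $n\ge10$, in all characteristics. We also determine the graded Betti numbers, for any number of points, when at most nine multiplicities exceed $2$ (exceed $1$, in positive characteristic).
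\end{abstract}

\section{Introduction}

Let $P_1,\ldots,P_n$ be general points of the plane over an algebraically closed field $K$. Let $Z=m_1P_1+\cdots+m_nP_n$ be the fat point scheme with ideal $I(Z)=\bigcap I(P_i)^{m_i}$ in $R=K[x_0,x_1,x_2]$; its length is $l(Z)=\sum\binom{m_i+1}2$. The Hilbert function $h_Z(k)=\dim I(Z)_k$ is predicted by the SHGH Conjecture (\cite{S}, \cite{Ha1}, \cite{G}, \cite{Hi}), which is a theorem for $n\le9$ (\cite{N}, \cite{Ha2}) and is open in general.

To pass from $h_Z$ to the minimal free resolution one needs the ranks of the maps
$$\mu_k: I(Z)_k\otimes R_1\to I(Z)_{k+1},$$
since the number of minimal generators of degree $k+1$ is
$$\dim\cok\mu_k=h_Z(k+1)-3h_Z(k)+\dim\ker\mu_k.$$
Suppose $h^1(\II_Z(k))=0$. Then $\mu_k$ has maximal rank exactly when its cokernel has the expected dimension $\max(0,2l(Z)-k(k+2))$.

Let $\Omega$ be the cotangent bundle of $\PP$. Gimigliano, Harbourne and Id\`a \cite{GHI1} showed that, for a curve $C$ of degree at most $k+2$, the cokernel of $\mu_k$ is at least as large as that of the restriction map
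$$\beta_{C,Z,k}:H^0(\Omega(k+1)|_C)\to H^0(\Omega(k+1)|_{C\cap Z}).$$
They computed the latter when $C$ becomes a smooth rational curve on the blow up $X$ of the points \cite[Theorem 5.2, Corollary 5.3]{GHI1}. They then conjectured that such curves are the only obstruction to maximal rank. One curve should suffice when $\mu_k$ is expected to be onto, and a disjoint union of multiple curves when it is expected to be injective. We recall these statements as Conjectures \ref{c1} and \ref{c2}, and we call the curves which they allow {\em admissible}. Our results are as follows.

\medskip
(a) Let $n\le9$. If $\mu_k$ is not injective, then an admissible curve accounts for its whole cokernel (Theorem \ref{nine}). So Conjecture \ref{c1} and the ``only if'' part of Conjecture \ref{c2} are true for $n\le 9$.

\smallskip
(b) For every $n\ge10$ there is a scheme $Z$ with good postulation such that some $\mu_k$ does not have maximal rank, although $\beta_{C,Z,k}$ is onto for every admissible $C$ (Theorem \ref{ten}). Thus {\em Conjecture \ref{c1} holds if and only if $n\le9$}. In characteristic $0$ the unexplained cokernel can be arbitrarily large already for $n=10$.

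\smallskip
(c) With more points, it does not help to allow all curves of degree at most $k+2$ with rational components, however singular (Theorem \ref{any}). Moreover, both implications in Conjecture \ref{c2} are false (Examples \ref{ex26} and \ref{ex14}).

\smallskip
(d) If at most nine of the $m_i$ exceed $2$ (exceed $1$, if ${\rm char}\,K>0$), all the graded Betti numbers of $I(Z)$ are given by an explicit rule, whatever $n$ is (Theorem \ref{betti}).

\medskip
None of these results assumes the SHGH Conjecture. The obstruction which rational curves miss is a line subbundle of the pullback of $\Omega$ having too many sections. We do not determine the Betti numbers of every $Z$; that would include determining $h_Z$.

We close with the earlier results. The resolution of $I(Z)$ was found for $n\le8$ in \cite{Ca}, \cite{F}, \cite{Ha4} and \cite{FHH}, and for nine equal multiplicities in \cite{Ha3}. For any $n$ it is known when the multiplicities are all equal to $1$, $2$ or $3$ (\cite{GM}, \cite{I}, \cite{GI}), and when they are at most $3$ and $l(Z)$ is large (\cite{BI}). See \cite{HHF} for quasi-uniform schemes, \cite{GHI2} for degrees above the initial one, and \cite{GHI3} for the splitting of $\Omega$ on rational curves. We know of no published proof or disproof of the two conjectures.

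\section{Preliminaries}

We enlarge $K$ so that it is uncountable and take the points {\em generic}: in suitable coordinates, their coordinates are algebraically independent over the prime field. For fixed $k$ and $m_i$ our main statements are constructible conditions on the points, so they then hold for general points as well.

Let $p:X\to\PP$ be the blow up, with exceptional configuration $L,E_1,\ldots,E_n$ and $K_X=-3L+\sum E_i$. We identify divisor classes with line bundles. The strict transform of a plane curve $C$ is written $\tilde C=dL-\sum r_iE_i$. An {\em exceptional curve} is a smooth rational curve of self-intersection $-1$. We call a class {\em positive} if it meets all exceptional curves nonnegatively.

We use the following facts for $n\ge3$ (\cite{N}, \cite{Ha1}, \cite{Ha2}). Quadratic transformations and permutations produce new exceptional configurations, whose points are again generic. Each exceptional curve is the $E_n$ of one of them. In a suitable configuration, a positive class is a nonnegative integer combination of
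\begin{equation}\label{gens}
L,\quad L-E_1,\quad 2L-E_1-E_2,\quad 3L-E_1-\cdots-E_i\ \ (3\le i\le n).
\end{equation}
If $n=9$, positive classes are nef and effective and have $h^1=0$. A {\em conic class} is the $L-E_1$ of some configuration. It defines a fibration whose singular fibres are pairs of exceptional curves.

On any rational surface, the sum of two distinct exceptional curves which meet has $h^0\ge2$, by Riemann--Roch. Hence the exceptional curves $C_j$ with $D\cdot C_j=-c_j<0$, for an effective class $D$, are disjoint, and
\begin{equation}\label{dec}
D=D^++\sum c_jC_j,\qquad h^0(D)=h^0(D^+),\qquad h^1(D)=h^1(D^+)+\sum\binom{c_j}2,
\end{equation}
where $D^+$ is orthogonal to the $C_j$ and meets all exceptional curves nonnegatively.

The next lemma is de Fernex's \cite{dF}. We include a proof, since we need it in every characteristic.

\begin{lem}\label{rat}
Every integral curve $C\subset X$ of geometric genus $0$ has $-K_X\cdot C\ge1$.
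\end{lem}

\begin{proof}
Specialize the points to points of a smooth cubic $\Gamma$, chosen so that restriction to $\Gamma$ is injective on the class group of the blow up. The limit of $C$ has only rational components \cite[II.2.2]{Ko}, so it does not contain $\Gamma$. By injectivity it is not disjoint from $\Gamma$.
\end{proof}

\begin{lem}\label{van}
Let $n=9$. Suppose $D\cdot E\ge-1$ for all exceptional curves $E$, and $h^1(D)\ne0$. Then $D=K_X+t\varphi$, with $\varphi$ a conic class and $t\ge2$.
\end{lem}

\begin{proof}
The class $N=D-K_X$ is positive and nonzero, so $h^2(D)=0$. By (\ref{dec}), $D$ is not effective. Hence $p_a(N)=\chi(D)<0$. The classes (\ref{gens}) have $p_a\ge0$, and $p_a(-K_X)=1$. Two of them have positive product unless both are $L-E_1$ or both are $-K_X$. Since $p_a(N'+N'')=p_a(N')+p_a(N'')+N'\cdot N''-1$, a sum involving a class other than $L-E_1$ has $p_a\ge0$. Finally, $p_a(t(L-E_1))=1-t$.
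\end{proof}

Put $M=p^*\Omega(1)$. For any class $F=kL-\sum m_iE_i$ put $\kappa(F)=h^0(M(F))$. Then $\kappa(F)=0$ for $k\le0$. By duality and Riemann--Roch,
\begin{equation}\label{chi}
h^2(M(F))=0\ \hbox{ for }k\ge-2,\qquad \chi(M(F))=k(k+2)-\sum m_i(m_i+1).
\end{equation}
When $Z$ and $k\ge1$ are given, $F$ denotes the corresponding class. By the Euler sequence, $\ker\mu_k=H^0(M(F))$, and $\cok\mu_k=H^1(M(F))$ if $h^1(\II_Z(k))=0$. The following extends \cite[Theorem 5.2]{GHI1} from smooth rational curves to all curves.

\begin{prop}\label{beta}
Let $C$ be any plane curve with $d\le k+2$ and $r_i\le m_i+1$ for all $i$. Then $\cok\beta_{C,Z,k}\cong H^1(M(F)|_{\tilde C})$, and this is a quotient of $H^1(M(F))$.
\end{prop}

\begin{proof}
By (\ref{chi}), $H^1(M(F)|_{\tilde C})$ is the cokernel of $H^1(M(F-\tilde C))\to H^1(M(F))$. Let $Z'=\sum\max(0,m_i-r_i)P_i$ be the residual scheme. As $m_i-r_i\ge-1$, the sheaf $\OO_X(F-\tilde C)$ has direct image $\II_{Z'}(k-d)$ and no higher direct images. So our map is
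$$H^1(\II_{Z'}\otimes\Omega(k+1-d))\to H^1(\II_Z\otimes\Omega(k+1)).$$
Since $H^2(\Omega(k+1-d))=0$, its cokernel is $H^1(\II_{Z\cap C,C}\otimes\Omega(k+1))$. This equals $\cok\beta_{C,Z,k}$, because $H^1(\Omega(k+1)|_C)=0$.
\end{proof}

\begin{defn}
A plane curve $C=\sum n_jC_j$ is {\em admissible} for $(Z,k)$ if $d\le k+2$, if $r_i\le m_i+1$ for all $i$, and if the $\tilde C_j$ are pairwise disjoint smooth rational curves.
\end{defn}

Filtering $\OO_{n_j\tilde C_j}$ by powers of the ideal of $\tilde C_j$, we get for admissible $C$
\begin{equation}\label{filt}
\dim\cok\beta_{C,Z,k}=\sum_jh^1(M(F)|_{n_j\tilde C_j})\le\sum_j\sum_{h=0}^{n_j-1}h^1(M(F-h\tilde C_j)|_{\tilde C_j}).
\end{equation}

Suppose $\tilde C$ is smooth and rational, with $M|_{\tilde C}\cong\OO(-a_C)\oplus\OO(-b_C)$ and $0\le a_C\le b_C\le d$. As in \cite{GHI1}, set
$$\delta_0(C,Z,k)=h^1(M(F)|_{\tilde C})=\max(0,a_C-1-F\cdot\tilde C)+\max(0,b_C-1-F\cdot\tilde C).$$
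For $h\ge0$ with $k-hd\ge1$, set $\delta_h(C,Z,k)=\delta_0(C,Z_h,k-hd)$, where $Z_h=\sum\max(0,m_i-hr_i)P_i$ is the iterated residual scheme. Let $\delta(C,Z,k)$ be the sum of all these $\delta_h$. In both conjectures it is assumed that $h^1(\II_Z(k))=0$.

\begin{conj}[{\cite[Conjecture 6.1]{GHI1}}]\label{c1}
Let $k(k+2)\ge2l(Z)$. The map $\mu_k$ is not onto if and only if $\delta_0(C,Z,k)>0$ for some integral admissible curve $C$.
\end{conj}

\begin{conj}[{\cite[Conjecture 6.7]{GHI1}}]\label{c2}
Let $k(k+2)\le2l(Z)$. The map $\mu_k$ is not injective if and only if $\sum_j\delta(C_j,Z,k)>2l(Z)-k(k+2)$ for some admissible curve $\sum n_jC_j$.
\end{conj}

\section{Two line bundles attached to the cotangent bundle}

The Koszul relation between two lines through $P_1$ is a section of $M(L)$ vanishing exactly on $E_1$. Hence for every $F$ there is an exact sequence
\begin{equation}\label{AB}
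0\to A\to M(F)\to B\to0,\qquad A=F-L+E_1,\quad B=F-E_1.
\end{equation}
This sequence underlies Ascenzi's bounds on splitting types (\cite{As}; see \cite[\S2.1]{GHI3}). The resulting inequalities $h^0(A)\le\kappa(F)\le h^0(A)+h^0(B)$ are Harbourne's \cite{Ha3}. We put $\xi=A-B=2E_1-L$, and note that
$$\xi^2=-3,\qquad K_X\cdot\xi=1,\qquad\chi(A)-\chi(B)=2m_1-k.$$

The next lemma is a special case of the fact that exceptional bundles on a del Pezzo surface are determined by their numerical class (see \cite{KO}).

\begin{lem}\label{quintic}
Let $n\ge6$ and $c=2k-1-(m_1+\cdots+m_6)$. There is a configuration $L',E_1',\ldots,E_n'$, with associated bundle $M'$, such that $M(F)\cong M'(F')$, where
$$F'=(k+2c)L'-\sum_{i\le6}(m_i+c)E_i'-\sum_{i>6}m_iE_i'.$$
\end{lem}

\begin{proof}
Reflection in $\Theta=2L-E_1-\cdots-E_6$ is a composition of quadratic transformations. It gives $L'=L+2\Theta$, $E_i'=E_i+\Theta$ for $i\le6$, and $E_i'=E_i$ for $i>6$. By (\ref{AB}), both $M$ and $M'(\Theta)$ are extensions of $-E_1$ by $E_1-L$. Neither splits, since $M|_{E_1}$ and $M'|_{E_1'}$ are trivial. As $h^1(\xi)=-\chi(\xi)=1$, they are isomorphic. Now take $F'=F+\Theta$.
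\end{proof}

\begin{defn}
Let $n\ge9$. The class $F$ is {\em reduced} if
$$m_1\ge\cdots\ge m_n\ge0,\qquad m_1+m_2\le k,\qquad m_1+\cdots+m_6\le2k-1.$$
\end{defn}

Throughout, $Q$ is the exceptional curve $4L-3E_1-E_2-\cdots-E_9$. For $n=9$ we have $Q=-K_X-\xi$, so $E\cdot\xi=1-E\cdot Q$ for every exceptional curve $E$. Thus, for $n=9$,
\begin{equation}\label{gap}
Q\cdot\xi=2,\qquad E\cdot\xi\le1\ \hbox{ for all exceptional }E\ne Q.
\end{equation}

\begin{lem}\label{num}
Let $F$ be reduced, and assume that $n=9$ or $2m_1>k$. Let $E$ be an exceptional curve.
\begin{description}
\item[(i)] If $E\cdot\xi=1$, then $A\cdot E\ge0$ and $B\cdot E\ge-1$.
\item[(ii)] If $E\cdot\xi\le0$, then $A\cdot E\ge-1$ and $B\cdot E\ge0$. Moreover, if $A\cdot E=-1$, then $2m_1\le k$, and either $E\cdot L=1$ or $m_6=0$.
\end{description}
\end{lem}

\begin{proof}
The curves $E_i$ and $L-E_i-E_j$ are checked directly. So let $E=dL-\sum r_iE_i$ with $d\ge2$. Put $z_i=d/2-r_i$ and $y_i=m_i-m_6$, and let $c\ge0$ be as in Lemma \ref{quintic}. By B\'ezout, $z_i+z_j\ge0$ for $i\ne j$. Also $E\cdot\xi=-2z_1$, so $B\cdot E=A\cdot E+2z_1$. From $\sum r_i=3d-1$ we get $\sum m_ir_i\le m_6(3d-1)+\sum_{i\le5}y_ir_i$. Since $2k=1+c+6m_6+\sum_{i\le5}y_i$, this gives
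$$A\cdot E\ \ge\ \frac{cd}2+m_6+\sum_{i\le5}y_iz_i-z_1.$$

In case (i), $z_1=-1/2$ and $z_i\ge1/2$ for $i>1$. The right side is at least
$$m_6+\tfrac12(c+1+y_2+\cdots+y_5-y_1)=k-m_1-m_6\ge0.$$

In case (ii), $z_1\ge0$. If $y_1=0$, then $y_1=\cdots=y_5=0$ and $c$ is odd, so $A\cdot E\ge m_6+r_1$. If $y_1\ge1$ and $z_2,\ldots,z_5\ge0$, then $A\cdot E\ge m_6$. There remains the case where $y_1\ge1$ and $z_j<0$ for one $j$ with $2\le j\le5$. Then $z_1\ge|z_j|$, so
$$A\cdot E\ge m_6+(m_1-m_j-1)|z_j|,\qquad B\cdot E\ge A\cdot E+1.$$
If $2m_1>k$, then $m_1>m_j$ and $A\cdot E\ge m_6$. If $n=9$, then (\ref{gap}) applied at $P_j$ gives $|z_j|\le1$, and $A\cdot E\ge m_6-1$.
\end{proof}

\section{At most nine points}

\begin{thm}\label{nine}
Let $n\le9$, and suppose $\mu_k$ is not injective. Then there is an admissible curve $C=\sum n_jC_j$, possibly empty, of degree at most $k-1$, with
$$\dim\cok\beta_{C,Z,k}=h^1(M(F)).$$
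Moreover, $n_j=1$ unless $\tilde C_j$ is exceptional.
\end{thm}

\begin{proof}
We may add points of multiplicity $0$ and assume $n=9$. Indeed, an admissible curve has multiplicity at most $1$ at an added point, so it keeps all the stated properties when that point is forgotten.

{\em Step 1.} If $H^0(M(F)|_E)=0$ for an exceptional curve $E$, then all sections vanish on $E$, and we subtract $E$ from $F$. Repeat this as long as possible. The process stops because $\kappa(F)>0$. Let $\Phi$ be the sum of the subtracted curves, and put ${\cal M}=M(F-\Phi)$.

Let $g$ be an equation of $\Phi$ and let $g'\in H^0(\Phi)$. Multiplication by $g'/g$ preserves $H^0(M(F))$ and has an eigenvector there, so $g'/g$ is constant. Thus $h^0(\Phi)=1$, and the components of $\Phi$ are disjoint. Consequently, on each of them both summands of $M(F)$ have degree $<0$, and both summands of ${\cal M}$ have degree $\le0$.

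{\em Step 2.} Sort the multiplicities of $F-\Phi$, apply Lemma \ref{quintic} if $c<0$, and repeat. The degree drops each time, but it stays positive because $h^0({\cal M})>0$. So we reach a configuration with $c\ge0$. Since ${\cal M}$ has a nonzero section on every exceptional curve, in particular on each $E_i$ and on $L-E_1-E_2$, the class obtained is reduced. In this step only, $k,m_i,L,E_i,A,B,Q,\xi$ refer to that class and configuration.

So ${\cal M}$ is an extension of $B$ by $A$. As $B\cdot Q=A\cdot Q-2$ and $H^0({\cal M}|_Q)\ne0$, we have $A\cdot Q\ge0$. We shall find an effective divisor $\Psi$ such that the components of $\Phi+\Psi$ are disjoint smooth rational curves and
\begin{equation}\label{goal}
h^0({\cal M}(-\Psi))>0,\qquad h^1({\cal M}(-\Psi))=0.
\end{equation}

{\em Case $A\cdot Q\ge1$.} We claim that $h^1(A)=h^1(B)=0$, so that $\Psi=0$ will do. By (\ref{gap}) and Lemma \ref{num}, $A$ and $B$ have product at least $-1$ with all exceptional curves. By Lemma \ref{van}, it suffices to show that neither is $K_X+t\varphi$ with $\varphi$ a conic class and $t\ge2$. Note that $K_X+t\varphi$ has product $-1$ with each component of each singular fibre of $\varphi$.

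Suppose $B=K_X+t\varphi$. By Lemma \ref{num}, each such component $E$ has $E\cdot\xi\ge1$. So $\varphi\cdot Q=2-\varphi\cdot\xi\le0$, and $Q$ is itself a component. But then $\varphi\cdot\xi\ge3$ and $\varphi\cdot Q<0$, which is impossible.

Suppose $A=K_X+t\varphi$. For $i\ge2$ we have $0\le m_i=t\varphi\cdot E_i-1$, so $\varphi\cdot E_i\ge1$ and $m_i\ge1$. By Lemma \ref{num}, each component has degree $1$. Then $\varphi$ is the class of a plane conic through eight of the points, which is impossible.

{\em Case $A\cdot Q=0$.} We have $\sum m_i\le\frac32(2k-1)$, hence $\sum m_i\le3k-2$. Therefore
$$-2=B\cdot Q=(k-2m_1)+\Big(3k-\sum m_i\Big)-3$$
forces $2m_1>k$. By Lemma \ref{num}, $A$ is positive, hence nef. For a component $E$ of $\Phi$, the inclusion $A|_E\subset{\cal M}|_E$ now gives $A\cdot E=0$.

If $A=t\varphi$ with $\varphi$ a conic class and $t\ge0$, let $\Psi$ consist of $t$ distinct smooth fibres. It is disjoint from $\Phi$. The bundle ${\cal M}(-\Psi)$ is an extension of $L-2E_1$, which has no cohomology, by $\OO_X$. So (\ref{goal}) holds.

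Otherwise $A^2>0$ by (\ref{gens}), because $A\cdot Q=0$ excludes the nonzero multiples of $-K_X$. Let $\Psi=Q$. By the Hodge index theorem, distinct exceptional curves orthogonal to $A$ are disjoint, so $Q$ meets no other component of $\Phi$. The bundle ${\cal M}(-Q)$ is an extension of $A+K_X$ by $A-Q$. Lemma \ref{van} gives $h^1(A+K_X)=0$. The class $A$ has $h^1=0$ and $h^0\ge2$, and it is pulled back under the contraction of $Q$ to a generic point. Hence $h^0(A-Q)=h^0(A)-1>0$ and $h^1(A-Q)=0$. Again (\ref{goal}) holds.

{\em Step 3.} Return to the original configuration. On each component of $\Phi+\Psi$ the bundle $M(F)$ has a quotient of negative degree, so no component is an $E_i$. Thus $\Phi+\Psi=\tilde C$ for a plane curve $C$. Since $\kappa(F-\tilde C)>0$, we have $d\le k-1$. By (\ref{chi}), the zero space $H^1(M(F-\tilde C))$ maps onto $H^1(\OO_{E_i}(m_i-r_i))^{\oplus2}$, so $r_i\le m_i+1$. Thus $C$ is admissible. Finally $H^1(M(F))\cong H^1(M(F)|_{\tilde C})$ by (\ref{goal}) and (\ref{chi}), and Proposition \ref{beta} applies.
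\end{proof}

\begin{cor}\label{ninecor}
For $n\le9$, Conjecture \ref{c1} and the ``only if'' part of Conjecture \ref{c2} are true.
\end{cor}

\begin{proof}
The ``if'' part of Conjecture \ref{c1} follows from Proposition \ref{beta}. Suppose $h^1(\II_Z(k))=0$ and $\mu_k$ does not have maximal rank. For the curve $C$ of Theorem \ref{nine},
$$\dim\cok\beta_{C,Z,k}=\dim\cok\mu_k>\max(0,2l(Z)-k(k+2)).$$
For $h<n_j$ the class $F-h\tilde C_j$ has positive degree and nonnegative multiplicities. So the terms on the right of (\ref{filt}) are the numbers $\delta_h(C_j,Z,k)$, and $\sum_j\delta(C_j,Z,k)>2l(Z)-k(k+2)$. Also, one of these terms is positive. If it has $h>0$, then $\tilde C_j^2=-1$, and so $\delta_0(C_j,Z,k)\ge\delta_h(C_j,Z,k)>0$.
\end{proof}

\section{Ten or more points}

Suppose $h^1(\II_Z(k))=0$ and $\chi(A)=-\chi(B)=e>0$. By (\ref{AB}), the source and target of $\mu_k$ then have the same dimension, while its kernel and cokernel have dimension at least $e$. We show that this can happen with no contribution from rational curves.

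\begin{thm}\label{ten}
Let $n\ge10$. Let $s=2$ or, if ${\rm char}\,K=0$, let $s\ge2$ be arbitrary. Put
$$e=\binom{s+1}2+n-11,\qquad t=s+2e+2,\qquad k=3s+7t,$$
$$Z=(s+4t-1)P_1+(s+2t)(P_2+\cdots+P_9)+(s+t)P_{10}+P_{11}+\cdots+P_n.$$
Then $h^0(\II_Z(k-1))=h^1(\II_Z(k))=0$ and $2l(Z)=k(k+2)$. The kernel and the cokernel of $\mu_k$ have dimension at least $e$, but $\beta_{C,Z,k}$ is onto for every admissible curve $C$.
\end{thm}

\begin{proof}
Let $X_{10}$ be the blow up of the first ten points. Put $J=-K_{X_{10}}$ and $\Gamma=J+Q$. In a configuration of $X_{10}$ whose last curve is $Q$, the class $\Gamma$ is that of the cubic through the other nine points. So $\Gamma$ is a smooth elliptic curve disjoint from $Q$, and $h^0(j\Gamma)=1$ for $j\ge0$. We have $J^2=-1$, $\Gamma^2=\Gamma\cdot J=0$ and $\Gamma\cdot E_1=4$. Moreover,
$$F=F_0-\sum_{i>10}E_i,\qquad\hbox{where}\quad F_0=sJ+t\Gamma+E_1.$$
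It follows that $\chi(B)=1-\binom{s+1}2-(n-10)=-e$. As $2m_1-k=2e$, we get $\chi(A)=e$. The class $sJ+t\Gamma=(s+t)\Gamma-sQ$ is not effective, so neither is $B$, nor $F-L$.

{\em Postulation.} We have $\chi(F)=(k+2)/2>0$, and $P_{11},\ldots,P_n$ are generic simple points. So $h^1(F)=0$ will follow from $h^1(F_0)=0$.

Let $s=2$. The class $2J+E_1=6L-E_1-2(E_2+\cdots+E_{10})$ has $\chi=0$. It has no sections, because the only sextic singular at $P_2,\ldots,P_{10}$ is a double cubic. So it has $h^1=0$. Each $2J+E_1+j\Gamma$ has degree $4$ on $\Gamma$, so $h^1$ remains zero as we add copies of $\Gamma$.

Now let ${\rm char}\,K=0$ and $s\ge2$. The class $N=E_1+3Q$ is nef, with $N\cdot Q=0$ and $N\cdot\Gamma=4$. We claim that
$$D=(s+t)\Gamma+N-(s+4)Q$$
is nef on $X_{10}$. Only integral curves $C$ with $r=C\cdot Q\ge1$ need checking. After contracting $Q$, such a curve has multiplicity $r$ at a generic point, so it moves. An integral curve moving with a point of multiplicity $r$ has self-intersection at least $r(r-1)$, by \cite{EL}. Thus $C'=C+rQ$ is nef and $C'^2\ge r(r-1)$. The Hodge index theorem gives
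$$2(\Gamma\cdot C')(N\cdot C')\ge(\Gamma\cdot N)\,C'^2,$$
whence $(\Gamma\cdot C)(N\cdot C)\ge r^2$ if $r\ge2$. This also holds if $r=1$: then $N\cdot C>0$, and $\Gamma\cdot C>0$ because $C'$ is not proportional to $\Gamma$. Since $t\ge s(s+2)$, we obtain
$$((s+t)\Gamma+N)\cdot C\ge2r\sqrt{s+t}\ge(s+4)r,$$
which proves the claim. So $F_0-K_{X_{10}}=D+\Gamma$ is nef and big, and $h^1(F_0)=0$ by Kawamata--Viehweg vanishing.

{\em Admissible curves.} By (\ref{filt}), it suffices to prove $h^1(M(F)|_{\nu\tilde C})=0$ when $C$ is integral and $\nu C$ is admissible.

Suppose first that $C$ misses $P_{10},\ldots,P_n$. On $\nu\tilde C$ we may replace $F$ by $F'=F+\sum_{i\ge10}m_iE_i$. With $J_9=3L-E_1-\cdots-E_9$, the two line bundles in (\ref{AB}) for $F'$ are
$$(s+t+1)J_9+(t-1)Q\qquad\hbox{and}\qquad(s+t)J_9+tQ.$$
These are nef classes on the blow up of nine points. Hence $h^1(M(F'))=0$, and Proposition \ref{beta} gives the vanishing.

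Suppose instead that $C$ passes through some $P_i$ with $i\ge10$. Then $\tilde C\ne Q$ and $\nu\le m_i+1\le s+t+1$. By adjunction and Lemma \ref{rat}, $J\cdot\tilde C\ge-K_X\cdot\tilde C=\tilde C^2+2\ge1$. We have
$$A=-K_X+(s+t)J+(t-1)Q+E_{10},\qquad B=-K_X+(s+t-1)J+tQ.$$
So for $0\le h\le s+t$, both $A-h\tilde C$ and $B-h\tilde C$ have degree at least $(s+t)(\tilde C^2+2)-h\tilde C^2>0$ on $\tilde C$. All the terms on the right of (\ref{filt}) therefore vanish.
\end{proof}

The smallest case is $Z=33P_1+18(P_2+\cdots+P_9)+10P_{10}$ with $k=62$. Here $\mu_{62}$ is a map between spaces of dimension $96$, and its rank is at most $94$. Combining Theorem \ref{ten} with Proposition \ref{beta} and the previous section, we obtain the following.

\begin{cor}
In every characteristic, each of the following statements holds for all $Z$ supported at $n$ general points and all $k\ge1$ with $h^1(\II_Z(k))=0$ if and only if $n\le9$:
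\begin{description}
\item[(i)] Conjecture \ref{c1};
\item[(ii)] $\mu_k$ fails to have maximal rank exactly when some admissible curve $C$ satisfies
$$\dim\cok\beta_{C,Z,k}>\max(0,2l(Z)-k(k+2)).$$
\end{description}
\end{cor}

One might hope to repair the conjectures by allowing the rational curves to be singular on $X$, or to meet each other. This does not work.

\begin{thm}\label{any}
Let $e\ge1$, $k=2e+8$, $n=9e+31$ and $Z=(2e+4)P_1+P_2+\cdots+P_n$. Then $Z$ has good postulation, $2l(Z)=k(k+2)$, and $\dim\ker\mu_k=\dim\cok\mu_k=e$. Yet $\beta_{C,Z,k}$ is onto for every plane curve $C$ of degree at most $k+2$, reduced or not, whose irreducible components have geometric genus $0$.
\end{thm}

\begin{proof}
One fat point together with general simple points has good postulation. Before the simple points are imposed, $A$ and $B$ have $10e+30$ and $8e+30$ sections respectively, and $h^1=0$. Imposing $9e+30$ simple points leaves $h^0(A)=\chi(A)=e$, $h^0(B)=0$ and $\chi(B)=-e$. This proves the assertions about $\mu_k$.

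By Lemma \ref{rat}, $C$ contains at most $3(k+2)-1=6e+29$ of the points. Let $Z'$ consist of $(2e+4)P_1$ and the simple points lying on $C$. For $Z'$, both line bundles in (\ref{AB}) have $h^1=0$. So $H^0(\Omega(k+1))\to H^0(\Omega(k+1)|_{Z'})$ is onto. Since $C\cap Z\subset Z'$, so is $\beta_{C,Z,k}$.
\end{proof}

The sum in Conjecture \ref{c2} can exceed $\dim\cok\beta_{C,Z,k}$, so that conjecture, as worded, needs separate examples.

\begin{example}\label{ex26}
The ``only if'' part fails for $Z=5P_1+P_2+\cdots+P_{26}$ and $k=8$. Here $Z$ has good postulation and $\chi(A)=-\chi(B)=1$, so $2l(Z)=k(k+2)$ and $\mu_8$ is not injective. We check that $\delta(C,Z,8)=0$ for every integral admissible $C$.

We have $A=-K_X+3(L-E_1)+L$ and $B=-K_X+5(L-E_1)$, so $\delta_0=0$ by Lemma \ref{rat}. For $h\ge1$ with $hd\le7$, no simple point of $Z_h$ lies on $C$. Since $b_C\le d$, it suffices to show that
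$$r_1\max(0,5-hr_1)+d-1\le d(8-hd).$$
The first term is at most $6,3,2,1$ for $h=1,2,3,4$, and it is $0$ for $h\ge5$. This settles every case except $h=1$, $d=7$. In that case $r_i\le2$ for $i\ge2$, so the genus formula shows that $C$ is double at $15-\binom{r_1}2$ of the simple points. Lemma \ref{rat} gives $r_1+30-r_1(r_1-1)\le20$. Thus $r_1\ge5$, and the first term is $0$.
\end{example}

\begin{example}\label{ex14}
The ``if'' part fails for $Z=13P_1+P_2+\cdots+P_{14}$ and $k=13$. Here $h^1(\II_Z(13))=0$ and $h_Z(13)=1$, so $\mu_{13}$ is injective. Let $C$ be a smooth conic through $P_1$ and through no other $P_i$. Then $7C$ is admissible, $a_C=b_C=1$, and $\delta_h=2\max(0,3h-13)$ for $0\le h\le6$. Hence $\delta(C,Z,13)=14$, whereas $2l(Z)-k(k+2)=13$.
\end{example}

\section{Adding simple and double points}

We now compute the rank of $\mu_k$ in a range which contains all schemes with $n\le9$, as well as those of Theorem \ref{any} and of the last two examples. Put $\ell=2$ if ${\rm char}\,K=0$, and $\ell=1$ otherwise. Adding points of multiplicity $0$, we assume $n\ge9$. The following operations on $(k;m_1,\ldots,m_n)$ do not change $\kappa$:
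\begin{itemize}
\item replace negative multiplicities by $0$, and sort the multiplicities in decreasing order;
\item if $m_1+m_2>k$, subtract $1$ from $k$, $m_1$ and $m_2$;
\item if $c=2k-1-(m_1+\cdots+m_6)<0$, add $2c$ to $k$ and $c$ to each of $m_1,\ldots,m_6$.
\end{itemize}
Indeed, the first two remove curves on which all sections vanish, and the third is Lemma \ref{quintic}. After finitely many operations either $k\le0$, so that $\kappa=0$, or the class is reduced. The number of multiplicities exceeding $\ell$ never increases.

\begin{thm}\label{betti}
Let $F$ be reduced, with at most nine multiplicities greater than $\ell$. Then
$$\kappa(F)=\begin{cases}h^0(F-L+E_1)+h^0(F-E_1)&\hbox{if }2m_1>k,\\[2pt]
\max\big(0,\ k(k+2)-\sum m_i(m_i+1)\big)&\hbox{if }2m_1\le k.\end{cases}$$
\end{thm}

By (\ref{dec}) and Proposition \ref{light} below, $h_Z$ and the two values of $h^0$ are those predicted by the SHGH Conjecture. So the theorem gives all graded Betti numbers of every $Z$ with at most nine multiplicities greater than $\ell$.

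For the second case we degenerate the plane, along a conic, to the cone over a rational normal quartic. The relation of this degeneration to the tangent bundle is known from Hacking's work \cite{Hac}; we use only an elementary form of it. Let $Y$ be the blow up of the Hirzebruch surface ${\bf F}_4$ at $n$ generic points. Let $S$ be the section with $S^2=-4$, let $f$ be a fibre, and put $H=S+4f$. Then $-K_Y=2H-2f-\sum E_i$. To $F$ we associate
$$G=aH+bf-\sum m_iE_i,\qquad a=\lfloor k/2\rfloor,\quad b=2k-1-4a.$$
If $k$ is even, then $b=-1$ and $\chi(M(F))=2\chi(G)$. If $k$ is odd, then $b=1$ and $\chi(M(F))=2\chi(G)-1$.

\begin{lem}\label{degen}
Let $k\ge1$ and $m_i\ge0$. Then $\kappa(F)\le2h^0(G)$. The inequality is strict if $k$ is odd and some section of $G$ does not vanish identically on $S$.
\end{lem}

\begin{proof}
Use the affine coordinates $x=x_1/x_0$ and $w=x_2/x_0-x^2$. A section of $\Omega(k+1)$ is a triple $(u_0,u_1,u_2)$ of forms of degree $k$ with $\sum x_iu_i=0$. Set $x_0=1$ and send the triple to $(g_1,g_2)=(u_1+xu_2,u_2)$. This identifies $H^0(\Omega(k+1))$ with a subspace $U\subset K[x,w]^2$. The section vanishes on $Z$ if and only if $g_1$ and $g_2$ do.

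On the conic $w=0$, the $u_i$ have degree at most $2k$ in $x$, while $xg_1=-u_0$ and $xg_2=g_1-u_1$. So there $g_1$ and $g_2$ have degree at most $2k-1$. If $w^j$ divides $g_1$ and $g_2$, then the triple is $(x_0x_2-x_1^2)^j$ times a syzygy of degree $k-2j$. Let $U_0$ be the span of the terms of lowest order in $w$ of the elements of $U$. We conclude that
$$U_0\subset W^2,\qquad\hbox{where}\quad W=\langle x^iw^j: i+4j\le2k-1\rangle.$$
The three syzygies of degree $1$ give $(1,0)$, $(x,1)$ and $(0,x)$ on the conic, up to sign. So for $k$ odd, $U_0$ satisfies one more equation: the coefficient of $xw^a$ in $g_1$ equals that of $w^a$ in $g_2$.

For $\tau\ne0$, the automorphism $\sigma_\tau(x,w)=(x,\tau w)$ takes $Z$ to a fat point scheme with the same multiplicities. By semicontinuity, the elements of $\sigma_\tau^*U$ vanishing on $Z$ form a space of dimension at least $\kappa(F)$. The same is then true of $U_0=\lim_{\tau\to0}\sigma_\tau^*U$.

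Identify the $(x,w)$-plane with the complement of $S$ and a fibre in ${\bf F}_4$. Then $W=H^0(aH+bf)$, and its elements vanishing on $Z$ form $H^0(G)$. This gives the inequality. For $k$ odd, a section not vanishing on $S$ involves $w^a$ or $xw^a$, so the extra equation is nontrivial on $H^0(G)^2$.
\end{proof}

A class on $Y$ will be called {\em positive} if it meets $S$ and all exceptional curves nonnegatively. A class $D$ on $X$ or $Y$ is {\em light} if $D\cdot E_i\le\ell$ for all $i>9$. If $D$ is light and effective, so is $D^+$.

\begin{prop}\label{light}
On $X$ and on $Y$, every light, positive, effective class has $h^1=0$.
\end{prop}

On $Y$ this is a case of Laface's conjecture \cite{La}. For $n=9$ and $K={\bf C}$ it is due to Jacob and Sebastian \cite{JS}, whose argument we follow to start the induction. The inductive step is an argument in the style of Terracini.

\begin{proof}
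Let $n=9$; only $Y$ needs discussion. There is a unique $\Delta\in|H+2f-\sum E_i|$. It is an exceptional curve meeting $S$ transversally in two points, and $S+\Delta$ is the unique anticanonical divisor. A nonzero class orthogonal to $S$ and $\Delta$ involves some $E_i$. Its restriction to $S+\Delta$ varies in ${\rm Pic}^0(S+\Delta)=K^*$ as $P_i$ moves along $\Delta$, so it is nontrivial. Hence every curve meets $S+\Delta$. By adjunction, the only negative curves are $S$ and the exceptional curves, so an effective positive class is nef. By \cite[Theorem I.1]{Ha2}, a nef class with $h^1>0$ would have a member with a connected component disjoint from $S+\Delta$. So $h^1=0$.

Let $n>9$, and write the class as $D-mE_n$, where $0\le m\le\ell$ and $D$ lives on the blow up $V$ of the first $n-1$ points. Then $D$ is light, positive and effective, so $h^1(D)=0$ by induction. We must show that $mP_n$ imposes independent conditions on $|D|$. This is clear if $m\le1$. So let $m=2$ and ${\rm char}\,K=0$. If $|D|$ maps $V$ onto a surface, we are done by generic smoothness. Otherwise
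$$|D|=\Phi+|t\varphi|,\qquad h^0(D)=t+1,$$
where $\Phi$ is the fixed part and $|\varphi|$ is a pencil with integral general member. As some member of $|D|$ is singular at the generic point $P_n$, we have $t\ge2$. We derive a contradiction.

First, no $E_i$ lies in $\Phi$. To see this, write the sections of $D$ as polynomials in affine coordinates. Choose one of least multiplicity at $P_i$, with coefficients rational over ${\bf Q}$ in the coordinates of the points. If that multiplicity is positive, differentiating with respect to a suitable coordinate of $P_i$ lowers it by one and does not lower the multiplicities at the other points. So it cannot exceed $D\cdot E_i$.

It follows that $\varphi$, $2\varphi$ and the components of $\Phi$ are light. By induction, $\chi(\varphi)=h^0(\varphi)=2$ and $\chi(2\varphi)=h^0(2\varphi)=3$. Thus $\varphi^2=0$ and $K_V\cdot\varphi=-2$. A component $N\ne S$ of $\Phi$ is exceptional or positive, so $\chi(N)=h^0(N)=1$. Then
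$$t+1\ge\chi(t\varphi+N)=t+1+tN\cdot\varphi$$
gives $N\cdot\varphi=0$. Thus $N$ is a proper component of a fibre, so $K_V\cdot N=N^2<0$, and $N$ is exceptional.

We may therefore write $\Phi=\sigma S+\sum c_jN_j$, with disjoint exceptional curves $N_j$ contained in fibres. Put $v=S\cdot\varphi$ and $t_j=S\cdot N_j$, and suppose $\sigma v>0$. From $t+1\ge\chi(t\varphi+S+\sum N_j)$ and $\chi(S)=-2$ we get $tv+\sum t_j\le3$. In particular $t_j\le1$. Also $c_j\le\sigma t_j$, because $D\cdot N_j\ge0$. Hence
$$D\cdot S=tv-4\sigma+\sum c_jt_j\le\sigma\Big(tv+\sum t_j-4\Big)<0,$$
which is false. So $D\cdot\varphi=\sigma v=0$. But then $D-2E_n$ has product $-2$ with the exceptional curve $\varphi-E_n$, contrary to positivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
{\em The case $2m_1>k$.} By (\ref{AB}) we may assume that $B$ is effective. Write $B=B^++\sum c_jC_j$ as in (\ref{dec}), and put $\gamma_j=C_j\cdot\xi$. By Lemma \ref{num}, $\gamma_j\ge1$, and $c_j=1$ if $\gamma_j=1$. By Proposition \ref{light}, $\chi(B^+)\ge1$. Let
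$$\Phi=\sum\max(0,c_j-\gamma_j)C_j.$$
Since $A\cdot C_j=\gamma_j-c_j$, subtracting $\Phi$ changes none of $h^0(A)$, $h^0(B)$ and $\kappa(F)$. So it suffices to prove $h^1(A-\Phi)=0$.

We first show that $\chi(A-\Phi)\ge1$. If every $\gamma_j$ is $1$, then $\Phi=0$ and $\chi(A)>\chi(B)=\chi(B^+)$. Suppose then that some $\gamma_j\ge2$.

We claim that $(B^+)^2\ge0$. If $K_X\cdot B^+\ge0$, this follows from $\chi(B^+)\ge1$. Otherwise use (\ref{gens}) to write $B^+=dL-\sum q_iE_i$ in a configuration where $q_1\ge q_2\ge\cdots\ge0$ and $d\ge q_1+q_2+q_3$. As $\sum q_i\le3d$, we get
$$\sum q_i^2\le q_1(q_1-q_3)+q_2(q_2-q_3)+3dq_3\le d^2,$$
as claimed. Now $\xi'=\xi+\sum\gamma_jC_j$ has $\xi'^2=\sum\gamma_j^2-3>0$ and $\xi'\cdot L\ge0$. By the Hodge index theorem, $B^+\cdot\xi=B^+\cdot\xi'\ge0$. With $c_j'=\min(c_j,\gamma_j)$, Riemann--Roch gives
$$\chi(A-\Phi)=\chi(B^+)+B^+\cdot\xi-2+\sum\Big(c_j'\gamma_j-\binom{c_j'}2\Big)\ge1,$$
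because the $j$-th summand is at least $\gamma_j$.

As $(A-\Phi)\cdot L\ge-1$, it follows that $A-\Phi$ is effective, and hence so is $A$. By Lemma \ref{num}, an exceptional curve $E$ with $A\cdot E<0$ has $E\cdot\xi\ge2$, so it is one of the $C_j$. Therefore $A-\Phi=A^+$, and $h^1(A^+)=0$ by Proposition \ref{light}.

\medskip
{\em The case $2m_1\le k$.} We always have $\kappa(F)\ge\max(0,\chi(M(F)))$. By Lemma \ref{degen} we may assume that $G$ is effective. It then suffices to show that $h^1(G)=0$ and that, for $k$ odd, $S$ is not a fixed component of $|G|$.

We claim that $G\cdot E\ge0$ for every exceptional curve $E=\alpha H+tf-\sum r_iE_i$, strictly so if $k$ is even and $t=2$. Here $t=E\cdot S\ge0$. If $\alpha=0$, then $E$ is $E_i$ or $f-E_i$, and we use $0\le m_i\le a$. Otherwise $0\le r_i\le\alpha$ and $\sum r_i=6\alpha+2t-1$. So $\sum m_ir_i\le\alpha(m_1+\cdots+m_6)+(2t-1)m_6$, and
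$$G\cdot E=\alpha(2k-1)+at-\sum m_ir_i\ge at-(2t-1)m_6.$$
Since $m_6\le a$ and $3m_6\le k-1$, this proves the claim for $t\le2$. If $t\ge3$, then $4E+tS$ is nef. Were $G\cdot E$ negative, $G-E$ would be effective, and $(G-E)\cdot(4E+tS)\ge0$ would give $4G\cdot E\ge t^2-t-4>0$. The claim follows.

If $k$ is odd, then $G\cdot S=1$, so $G$ is positive and $h^1(G)=0$ by Proposition \ref{light}.

Now suppose $S$ is a fixed component of $|G|$, as it is when $k$ is even. Write $G-S=G'+\sum c_jC_j$ with $G'=(G-S)^+$, and put $t_j=C_j\cdot S$. By the claim, $c_j\le t_j$. The divisor $S+\sum c_jC_j$ is fixed, so it has $\chi\le1$; that is,
$$\sum\Big(c_jt_j-\binom{c_j}2\Big)\le3.$$
Hence either all $c_j=1$ and $\sum t_j\le3$, or there is a single curve and $c_1=t_1=2$. In the second case $G\cdot C_1=0$, so $k$ is odd. In both cases $G'\cdot S=b+4-\sum c_jt_j\ge0$. So Proposition \ref{light} applies to $G'$, and
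$$h^0(G)=\chi(G')=\chi(G)-(b+1)+\sum\binom{c_j}2.$$
For $k$ even this says $h^1(G)=0$. For $k$ odd it says $h^0(G)<\chi(G)$, which is impossible; so in that case $S$ is not fixed.
\end{proof}

\begin{example}
Let $Z=15(P_1+\cdots+P_4)+13(P_5+P_6)+9P_7+2(P_8+\cdots+P_{11})$ and $k=37$. The third operation, with $c=-13$, leads to the reduced class $11L-9E_1-2(E_2+\cdots+E_9)$. For this class $h^0(A)=6$ and $h^0(B)=0$, so $\dim\ker\mu_{37}=6$. Since $h_Z(37)=22$ and $h_Z(38)=61$, the cokernel has dimension $1$. This agrees with the computer calculation in \cite[Example 5.5]{GHI1}.
\end{example}

\end{document}
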